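# Central limit theorem for wave transport in disordered waveguides: a non-perturbative result with an error uniform in the length

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scattering matrix of a waveguide filled with thin, independent random slices is studied in the dense-weak-scattering limit, with every evanescent mode retained and without a multiple-scattering expansion. At any length its distribution converges to a limit fixed by the first two moments of a slice. For bounded bulk disorder with slice spacing $d$, the error in all Lipschitz observables is at most $d^{1/2}$ times a power of $\ln(1/d)$, with a constant independent of the length. One estimate therefore covers the ballistic, diffusive and localized regimes. It holds after integration over an energy band, and at each energy if the slices contain a continuously distributed offset. The exponent $1/2$ is optimal.

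## I. Introduction

Transport statistics of disordered wires depend on few properties of the scatterers. This fact underlies the theory of Dorokhov and of Mello, Pereyra and Kumar [1], and it is usually explained by a generalized central limit theorem (CLT).

Such a theorem was obtained in the dense-weak-scattering limit (DWSL) for isotropic scatterers [2], and Mello and Tomsovic [3] relaxed the isotropy. Froufe-Pérez *et al.* [4] started from a potential and kept the energy dependence. They multiplied open-channel transfer matrices, so evanescent coupling between different slices was left out. Yépez and Sáenz [5] restored that coupling and respected the optical theorem. They showed, order by order in multiple scattering and in the ballistic regime, that only the first two moments of the reflection matrix of a slice survive.

Rigorous diffusion limits are known for weakly disordered lattice strips [6], including strips with closed channels [7]. They involve finitely many channels and lengths proportional to the mean free path, and they give no rate of convergence. Recent exact solutions [8] take white noise in finitely many channels as their starting point.

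The aim here is to prove the CLT of Ref. [5] for the full wave equation and to bound its error. The result goes beyond the works above in four respects: i) no series is used, and the infinitely many closed channels are treated exactly; ii) convergence holds at every length and requires only a finite variance; iii) the error has the optimal order $d^{1/2}$, up to logarithms; iv) the bound does not deteriorate as the sample grows.

Two auxiliary estimates are needed. The first is a Gaussian coupling of the kind introduced by Komlós, Major and Tusnády [9]. Its proof combines their dyadic scheme with the martingale embedding method of Eldan, Mikulincer and Zhai [10]; see Ref. [11] for earlier Hilbert-space couplings. The second is the decay of the Green function of the limiting guide. Theorems for finitely many channels do not supply it [12]. Its proof uses spectral averaging and fractional moments [13], and a martingale in the spirit of Furstenberg [14].

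Section II defines the model. Section III states and proves the CLT. Section IV identifies the scaling parameters and shows that the rate is optimal. The appendices contain the auxiliary estimates.

## II. The disordered system and its scattering properties

### A. Scattering theory in a 2D waveguide

Consider
$$\nabla^2\Psi+k^2\Psi=U\Psi \tag{1}$$
in $0<y<W$, with $\Psi=0$ on the walls. The real potential $U$ vanishes outside $\Omega=(0,L)\times(0,W)$. The unit of length is chosen so that $L\ge1$. The $N$ open channels have $k_b=[k^2-(\pi b/W)^2]^{1/2}>0$, and the others have $\kappa_b=[(\pi b/W)^2-k^2]^{1/2}\ge0$. We write $[u(x)]_b$ for the component of $u$ along $\chi_b(y)=\sqrt{2/W}\sin(\pi by/W)$.

Rough potentials are described by their primitive $V(x)=\int_0^xU\,dx'$, a bounded function with values in $L^2(0,W)$. Divide $(0,L)$ into $\lfloor L\rfloor$ equal *cells* $(x_{j-1},x_j)$, and define
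$$\int_\Omega Uvu=\int_0^W (Vvu)\big|_{x=L}\,dy-\int_\Omega V\,\partial_x(vu),\qquad \|U\|_*=\max_j\sup_{x_{j-1}\le x\le x_j}\|V(x)-V(x_{j-1})\|. \tag{2}$$
Norms of functions are $L^2$ norms, $\|u\|_j$ is the norm on cell $j$, and $(v,u)=\int_\Omega vu$ has no complex conjugation.

Let $\mathcal H$ be the space of $H^1(\Omega)$ functions vanishing on the walls. Let $\Gamma u\in\mathbb C^{2N}$ collect $\sqrt{k_b}\,[u(0)]_b$ and $\sqrt{k_b}\,[u(L)]_b$ for $b\le N$. Put
$$\begin{aligned}\mathcal A(v,u)&=\int_\Omega\big[\nabla v\cdot\nabla u+(U-k^2)vu\big]+\sum_{x=0,L}\ \sum_{b>N}\kappa_b[v(x)]_b[u(x)]_b,\\ \mathcal Q(v,u)&=\mathcal A(v,u)-i\,\Gamma v\cdot\Gamma u,\end{aligned}\tag{3}$$
and $\mathcal A[u]=\mathcal A(\bar u,u)$. Matching to the leads shows that the wave incident in channel $a$ and the scattering matrix are given by
$$\mathcal Q(v,\Psi_a)=-2i(\Gamma v)_a\quad\text{for all }v\in\mathcal H,\qquad S_{ba}=(\Gamma\Psi_a)_b-\delta_{ba}. \tag{4}$$
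Phases refer to the ends of the sample. When $\mathcal Q$ is invertible, $u=Gf$ denotes the solution of $\mathcal Q(v,u)=(v,f)$.

Appendix A shows that
$$\Big|\int U|u|^2\Big|\le5\|U\|_*\,\|u\|_{H^1}^{3/2}\|u\|^{1/2}, \tag{5}$$
both globally and cell by cell. If $\|U\|_*\le M$ and $k\le k_0$, Young's inequality gives
$$P[u]:=\mathcal A[u]+\mu\|u\|^2\ge\tfrac12\|\nabla u\|^2+\tfrac\mu2\|u\|^2,\qquad \mu=2k_0^2+1+CM^4. \tag{6}$$
Thus $\mathcal Q$ is Fredholm of index zero. Its null vectors are trapped modes, and they obey $\Gamma u=0$. Hence Eq. (4) is always solvable and defines a unique symmetric $S$.

If an absorbing potential $-i\nu$ is added, the imaginary part of Eq. (4) gives the flux balance
$$(1-S^\dagger S)_{ab}=\int\nu\,\bar\Psi_a\Psi_b. \tag{7}$$
In particular $S$ is unitary for $\nu=0$.

For a real cutoff $\varphi(x)$ we shall use
$$\begin{aligned}\mathcal Q(v,\varphi u)&=\mathcal Q(\varphi v,u)+(v,K_\varphi u),\qquad K_\varphi u=-2\varphi'\partial_xu-\varphi''u,\\ \operatorname{Re}\mathcal Q(\varphi^2\bar u,u)&=\mathcal A[\varphi u]-\|\varphi'u\|^2.\end{aligned}\tag{8}$$
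In the first identity $\varphi$ is smooth and constant near the ends. In the second it need only be Lipschitz.

### B. The disordered region

The sample consists of $n$ slices with spacing $d=L/n\le1/2$:
$$U_d(x,y)=\sum_{r=1}^n\rho_r(x)\big[d\,m(y)+\sqrt d\,\xi_r(y)\big]. \tag{9}$$
Here $\rho_r$ is any probability measure on $I_r=((r-1)d,rd)$, and $m\in L^2(0,W)$ is fixed. The profiles $\xi_r$ are independent copies of a centered random $\xi\in L^2(0,W)$, with $\langle\|\xi\|^2\rangle<\infty$ and covariance $\mathcal C$.

The model of Ref. [5] has $m=0$, $\rho_r$ uniform on a width $fd$, and $\xi=\sqrt f\,\tilde u$. Delta slices are also allowed, and odd moments need not vanish.

The limiting potential $U_\infty$ has primitive $xm+B(x)$, where $B$ is the Brownian motion in $L^2(0,W)$ with covariance $\mathcal C$. We write $S_d$ and $S_\infty$ for the two scattering matrices. The following conditions will be used.

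**(H1) Bounded profiles.** $\xi=TZ$, with $T$ a fixed Hilbert–Schmidt operator and $\|Z\|\le1$. This covers profiles bounded in $H^s$ with $s>1/2$, and bounded combinations of finitely many $L^2$ shapes.

**(H2) Bulk disorder.** $\mathcal C\ge w\otimes w$ for some function with $0<w_0\le w(y)\le w_1$. By the Cauchy–Schwarz inequality, it suffices that $\int\mathcal C(y,y')\,dy'$ lie between two positive constants.

**(H3) Continuous offset.** $\xi=\xi'+\zeta w$, with $w$ bounded as above and $\zeta$ a real variable, independent of $\xi'$, that has a bounded density.

Under (H2), $B$ contains an independent scalar Brownian motion times $w$. Separating its increments over the cells gives
$$U_\infty=U^\perp+\sum_jg_j\,w(y)\,1_j(x), \tag{10}$$
where $1_j$ is the indicator of cell $j$. The $g_j$ are independent centered Gaussians with a common variance in $(1/2,1]$. The field $U^\perp$ is independent of them, and its restrictions to the cells are independent and identically distributed.

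## III. Generalized central limit theorem

### A. The limiting macroscopic statistics

We measure the error by the Wasserstein distance
$$\Delta_d(k,L)=\sup_F\big|\langle F(S_d)\rangle-\langle F(S_\infty)\rangle\big|,$$
where the supremum runs over observables with $|F(S)-F(S')|\le\|S-S'\|$. Since $S$ is unitary, this controls every polynomial in the amplitudes and their conjugates, including all moments of the conductance.

**Theorem.** Fix $k_0$, and let $k\le k_0$.

(a) Assume either (H2), or that $m=0$ and $k$ is not a mode threshold. Then $\Delta_d(k,L)\to0$ as $d\to0$, for every fixed $L$.

(b) Under (H1) and (H2),
$$\Delta_d(k,L)\le C\,L\sqrt d\,\ln^{14}(L/d).$$

(c) Under (H1) and (H2), for **all** $L\ge1$,
$$\int_0^{k_0^2}\Delta_d(k,L)\,dk^2\le C\sqrt d\,\ln^{16}(1/d).$$

(d) If (H3) also holds, then for all $L\ge1$ and every $k\le k_0$,
$$\Delta_d(k,L)\le C\sqrt d\,\ln^{16}(1/d).$$

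Here and below, the constants $C,c>0$ may depend on $k_0$, $W$, $m$ and the law of $\xi$. They do not depend on $d$, $L$, $k$ or the $\rho_r$. Parts (b)–(d) include the mode thresholds. Since $\Delta_d\le2$, we may assume that $d$ is small.

### B. Non-perturbative comparison of two samples

Let $U$ satisfy Eq. (6), and give $\mathcal H$ the scalar product defined by $P$. Let $\hat G$ be the inverse of the operator that represents $\mathcal Q(\bar v,u)$. Then
$$S=-1-2i\,\Gamma\hat G\Gamma^\dagger,\qquad \hat G-\hat G^\dagger=2i\,\hat G^\dagger\Gamma^\dagger\Gamma\hat G=2i\,\hat G\,\Gamma^\dagger\Gamma\hat G^\dagger.$$
The second relation is the optical theorem. It implies that $\|\Gamma\hat G\|^2$ and $\|\hat G\Gamma^\dagger\|^2$ are at most $\|\hat G\|$.

Let $U'$ be another real potential, with $10\|U'-U\|_*\le\varepsilon$. By Eqs. (5) and (6), the difference is represented by a self-adjoint operator $D$ with $\|D\|\le\varepsilon$.

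If $\varepsilon\|\hat G\|\le1/2$, then $\|\hat G'\|\le2\|\hat G\|$ and $S'-S=2i\,\Gamma\hat G'D\hat G\Gamma^\dagger$. The optical theorem bounds this by $2\sqrt2\,\varepsilon\|\hat G\|$. Otherwise unitarity bounds it by $2\le4\varepsilon\|\hat G\|$. In both cases,
$$\|S'-S\|\le\min\{2,\ 4\varepsilon\|\hat G\|\}. \tag{11}$$
The optical theorem has removed one power of $\|\hat G\|$. This is essential, because the tail estimate available for $\|\hat G\|$ decays only like $1/t$.

### C. Samples of fixed length

*Proof of (a).* The invariance principle holds for independent, identically distributed, centered, square-integrable vectors in a Hilbert space [15]. Also $\sqrt d\max_r\|\xi_r\|\to0$ in probability. We may therefore realize the potentials so that $\|U_d-U_\infty\|_*\to0$ in probability. By Eq. (11), it suffices that the limiting form $\mathcal Q$ be invertible almost surely.

Under (H2) this is shown in Appendix A. In the other case the clean guide is invertible, as one checks channel by channel. Expand $B$ in a uniformly convergent series with independent Gaussian coefficients. With probability tending to one as $J\to\infty$, the tail beyond $J$ terms is small enough to preserve invertibility. Given such a tail, the analytic Fredholm theorem applies along each ray in the space of the first $J$ coefficients. The singular coefficients therefore form a null set. ∎

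From now on assume (H1) and (H2), and put $\Lambda=\ln n$. Appendix C couples the two potentials so that, with probability at least $1-C/n$,
$$10\|U_d-U_\infty\|_*\le\varepsilon:=C\sqrt d\,\Lambda^3,\qquad\|U_\infty\|_*\le C\sqrt\Lambda. \tag{12}$$
Call this event $\mathcal E$. On it we use Eq. (6) for $U_\infty$, with a fixed $\mu\le C\Lambda^2$.

Let $G$ now belong to the limiting guide. For $f,f'$ supported in cells $j,j'$, Appendices A and B prove
$$\Pr\{|(f,Gf')|>t\}\le\frac{C\|f\|\|f'\|}{t}, \tag{13}$$
$$\big\langle|(f,Gf')|^{1/4}\big\rangle\le C\big(\|f\|\|f'\|\big)^{1/4}e^{-c|j-j'|}. \tag{14}$$

We turn these into an operator bound, including a Combes–Thomas weight for later use. Let $\mathcal Q^\alpha(v,u)=\mathcal Q(e^{\alpha x}v,e^{-\alpha x}u)$. Its inverses are $G^\alpha=e^{\alpha x}Ge^{-\alpha x}$ and $\hat G^\alpha$. We claim that, for a small constant $c_0$ and $0\le\alpha\le c_0/\Lambda$,
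$$\Pr\{\mathcal E,\ \|\hat G^\alpha\|>t\}\le\frac{CL\Lambda^{10}}{t}+\frac1n. \tag{15}$$

For $\alpha\le1/2$, the real part of $\mathcal Q^\alpha(\bar u,u)+\mu\|u\|^2$ equals $P[u]-\alpha^2\|u\|^2\ge P[u]/2$. Hence $R=(\mathcal Q^\alpha+\mu)^{-1}$ and its transpose obey $\|Rf\|\le4\|f\|/\mu$ and $\|\nabla Rf\|\le4\|f\|/\sqrt\mu$.

Divide each cell into at most $C\mu$ rectangles with sides at most $1/(3\sqrt\mu)$. Let $\Pi$ project on the functions that are constant on each rectangle. Poincaré's inequality makes both $\mu\|(1-\Pi)R\|$ and $\mu\|R(1-\Pi)\|$ less than $1/2$. The identities $G^\alpha=R+\mu RG^\alpha=R+\mu G^\alpha R$ then give
$$\|G^\alpha\|\le2\|\Pi G^\alpha\|+8/\mu,\qquad\|\Pi G^\alpha\|\le2\|\Pi G^\alpha\Pi\|+8/\mu.$$
From $G^\alpha=R+\mu R^2+\mu^2RG^\alpha R$ we also get $\|\hat G^\alpha\|\le10+8\mu\|G^\alpha\|$. Thus
$$\|\hat G^\alpha\|\le C\mu\big(1+\|\Pi G^\alpha\Pi\|\big).$$

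Write $\Pi G^\alpha\Pi$ in the basis of normalized indicators of the rectangles, and split its entries in two groups.

- *Far entries*, with $|j-j'|>C_1\Lambda$. By Eq. (14), for large $C_1$ their absolute values sum to at most one, except with probability $1/n$.
- *Near entries.* Here the exponential weight is bounded. There are at most $C\mu\Lambda$ of them in a row or column, and at most $CL\mu^2\Lambda$ in all. By Eq. (13) and the Schur test, their matrix has norm above $s$ with probability at most $CL\mu^3\Lambda^2/s$.

Taking $s=ct/\mu$ proves Eq. (15) for $t\ge C\mu$. For smaller $t$ the claim is trivial.

*Proof of (b).* Use Eq. (15) with $\alpha=0$ in Eq. (11), and put $\theta=C\varepsilon L\Lambda^{10}$. Then
$$\langle\|S_d-S_\infty\|\rangle\le\int_0^2\min\{1,\theta/s\}\,ds+\frac Cn\le C\theta\Lambda,$$
because $\theta\ge cn^{-1/2}$. This is the stated bound. ∎

### D. Samples of arbitrary length

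Choose a multiple $L_0$ of $d$ within unit distance of $(6/c_0)\ln^2(1/d)+1$. Suppose first that $L\ge2L_0$. We show that only the two end segments of length $L_0$ matter.

Regard the left segment as a sample in its own right, between clean leads. Let $\psi_a$ be its left-incident waves and $\mathbf r_d$ its reflection matrix. Apply Eqs. (12) and (15) to it, with $\Lambda=\ln(L_0/d)\le2\ln(1/d)$ and $\alpha=c_0/\Lambda$. Except with probability $C\sqrt d\ln^{15}(1/d)$, the event $\mathcal E$ occurs and $\varepsilon\|\hat G^\alpha\|\le1/2$.

The difference of the potentials is unchanged by the weight. So the weighted inverse for the slices has norm at most $1/\varepsilon$, and Eq. (4) gives $\|e^{\alpha x}\psi_a\|_{H^1}\le Cd^{-1/2}$. Since $\alpha L_0\ge3\ln(1/d)$,
$$\|\psi_a\|_{H^1(L_0-1<x<L_0)}\le Cd^2. \tag{16}$$

Let $\varphi$ fall from one to zero inside $(L_0-1,L_0)$. By Eq. (8), in the whole sample
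$$\mathcal Q(v,\varphi\psi_a)=-2i(\Gamma v)_a+(v,K_\varphi\psi_a).$$
Take for $v$ a scattering state $\Psi_b$ of the whole sample. Symmetry of $\mathcal Q$ and $S$ gives the exact relation
$$(S_d)_{ba}=(\Gamma\varphi\psi_a)_b-\delta_{ba}+\frac1{2i}(\Psi_b,K_\varphi\psi_a). \tag{17}$$
The first two terms equal $(\mathbf r_d)_{ba}$ if $b$ is a left channel, and they vanish if $b$ is a right channel.

It remains to exclude a resonance in the interior that makes $\Psi_b$ enormous. Appendix A shows that, for every $x_0$ and every $L$,
$$\overline{\|\Psi_b\|^2_{|x-x_0|<1}}\le Cd^{-2}. \tag{18}$$
The bar means $\int_0^{k_0^2}dk^2$ in case (c), and the ensemble average in case (d). By Eqs. (16) and (18), the last term of Eq. (17) contributes at most $Cd$ on average.

The same argument applies at the right end, whose reflection matrix $\mathbf r'_d$ is independent of $\mathbf r_d$. Thus $S_d$ is on average within $C\sqrt d\ln^{15}(1/d)$ of $\operatorname{diag}(\mathbf r_d,\mathbf r_d')$. Now apply (b) to each segment. The Wasserstein distance from $S_d$ to $\operatorname{diag}(\mathbf r_\infty,\mathbf r'_\infty)$, built from two independent limiting samples of length $L_0$, is at most
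$$C\sqrt d\,\ln^{16}(1/d). \tag{19}$$
In case (c) this holds after integration over $k^2$.

The same $L_0$ works for the spacing $d/2$. So the distance between $S_d$ and $S_{d/2}$ is bounded by a multiple of (19). For $L<2L_0$ that bound follows directly from (b). Finally, sum over the spacings $d,d/2,d/4,\dots$. At fixed $L$ the corresponding matrices converge in law to $S_\infty$, by (b), and the sum is again of order (19). This proves (c) and (d). ∎

## IV. Scaling parameters and optimality of the rate

The law of $S_\infty$ depends on the disorder only through $m$ and $\mathcal C$. Let $m_{bb'}$ and $\xi_{bb'}$ denote matrix elements between transverse modes. Away from thresholds, the first and second moments per unit length of the extended reflection matrix of a slice are
$$f\alpha^{(1)}_{bb'}=-\frac1{2\sqrt{k_b}\sqrt{k_{b'}}}\Big[im_{bb'}+\sum_{c=1}^\infty\frac{\langle\xi_{bc}\xi_{cb'}\rangle}{2k_c}\Big],\qquad f\alpha^{(2)}_{bb'cc'}=-\frac{\langle\xi_{bb'}\xi_{cc'}\rangle}{4\sqrt{k_b}\sqrt{k_{b'}}\sqrt{k_c}\sqrt{k_{c'}}},$$
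with $k_c=i\kappa_c$ for closed channels. These are the expressions in Appendix A of Ref. [5], with the first Born term of the mean added.

The products $\chi_b\chi_{b'}$ span a dense subspace of $L^2(0,W)$. Hence $\alpha^{(2)}$ determines $\mathcal C$, and $\alpha^{(1)}$ then determines $m$. Two ensembles that satisfy the hypotheses and share these moments therefore have the same statistics, up to the sum of their errors in the theorem.

To see that the exponent is optimal, take $L=1$, $m=0$, delta slices and $\xi(y)=\pm\eta\zeta$. Here $\eta$ is a small constant, and $\zeta$ is bounded and centered, with a bounded density and $\langle\zeta^3\rangle\ne0$. Both signs satisfy (H1)–(H3) and have the same limit. The channels decouple.

Let $t$ be the transmission amplitude of the first channel, with the free phase removed. Let $t_0$ and $G_0$ be that amplitude and the diagonal Green function at slice $r$ when this slice is removed. Restoring it with strength $v=\pm\eta\sqrt d\,\zeta_r$ gives exactly
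$$t=\frac{t_0}{1+vG_0}=t_0\big(1-vG_0+v^2G_0^2-v^3G_0^3\big)+v^4G_0^4\,t,\qquad|t|\le1.$$

In the interaction picture the $2\times2$ transfer matrix is a martingale. The Burkholder and Gronwall inequalities show that it tends to the identity in every $L^p$ as $\eta\to0$, uniformly in $n$ and in the signs of the slices. Moreover $G_0$ is $it_0/(2k_1)$ times the product of the two Jost solutions. Hence $t_0\to1$ and $G_0\to i/(2k_1)$ in the same sense.

Reversing the signs one slice at a time, as in Lindeberg's method, gives
$$\langle t\rangle_+-\langle t\rangle_-=-2\eta^3\langle\zeta^3\rangle\sqrt d\,\Big[\Big(\frac i{2k_1}\Big)^3+o(1)\Big]+O(d),$$
where $o(1)$ refers to $\eta\to0$ and is uniform in $d$. Fix a small $\eta$. For small $d$, the errors of the two ensembles then sum to at least $c\sqrt d$, uniformly for $k_1$ in a compact subset of $(0,\infty)$. The exponent $1/2$ cannot be increased in (b), (c) or (d).

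## V. Conclusions

The dependence of waveguide statistics on only two moments of the slices holds beyond perturbation theory, at every length and with all evanescent modes present. For bounded bulk disorder its accuracy is $d^{1/2}$ up to logarithms, however long the sample is. The optical theorem limits the effect of each resonance, and localization confines the accumulated error to the ends of the sample.

The result has the following limits.

- The constants are not uniform in the width or in the disorder strength, and the logarithmic powers have not been optimized.
- For discrete slice distributions, the length-independent bound is proved only after integration over energy. At a single energy we obtain (b).
- Disorder confined to part of the cross section is covered only by (a).
- The errors are absolute. Deep in the localized regime they determine the reflection statistics, but not the logarithm of the conductance.
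- The example of Sec. IV is skewed. Symmetric slices may converge faster.

## Appendix A: Form bounds and spectral averaging

### 1. Bound on the potential

Write Eq. (2) as a sum over cells, with $V$ replaced by $V-V(x_{j-1})$ on cell $j$. The transverse inequality $\|u\|_\infty^2\le\|u\|\|\partial_yu\|$ and Hölder's inequality bound the bulk term by $2\|U\|_*\|\nabla u\|^{3/2}\|u\|^{1/2}$. In the end term insert
$$|u(x_j,y)|^2=\frac1{x_j-x_{j-1}}\int_{x_{j-1}}^{x_j}\big[|u|^2+(x-x_{j-1})\,\partial_x|u|^2\big]dx.$$
This contributes at most $\|U\|_*\big(\|\nabla u\|^{1/2}\|u\|^{3/2}+2\|\nabla u\|^{3/2}\|u\|^{1/2}\big)$. Equation (5) follows.

### 2. Averaging over one parameter

Let $\beta$ be a real, nonnegative, compact form. Let $\vartheta$ be a real functional with $|\vartheta(u)|^2\le\kappa\,\beta[u]$. Suppose that $\mathcal Q+\lambda\beta$ is invertible for some $\lambda$.

It is then invertible whenever $\operatorname{Im}\lambda<0$. Indeed, a null vector would satisfy $\beta[u]=0$ and would be a null vector for every $\lambda$.

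Let $u$ solve the equation with source $\vartheta$, and put $H(\lambda)=\vartheta(u)$. Taking imaginary parts gives
$$|\operatorname{Im}\lambda|\,\beta[u]\le\operatorname{Im}H\le|H|\le(\kappa\,\beta[u])^{1/2}.$$
Thus $\operatorname{Im}H\ge0$ and $|H|\le\kappa/|\operatorname{Im}\lambda|$. It follows that $H(-\lambda)$ is the Borel transform of a positive measure of mass at most $\kappa$. The standard bounds for such transforms [13] read
$$\int_{\mathbb R}\operatorname{Im}H\,d\lambda\le\pi\kappa,\qquad\big|\{\lambda\in\mathbb R:|H|>t\}\big|\le C\kappa/t. \tag{A1}$$

For the potential (10), shifting every $g_j$ by $-i$ makes $\mathcal Q$ injective. By the analytic Fredholm theorem and Fubini's theorem, $\mathcal Q$ is invertible for almost all real $(g_j)$.

Apply Eq. (A1) with $\lambda=g_j$ if $j=j'$, and with $\lambda=(g_j+g_{j'})/2$ otherwise. Polarization then proves Eq. (13). That bound holds *conditionally* on $U^\perp$ and on all the other $g$'s. It implies conditional moment bounds of every order below one.

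### 3. Local intensity

Cover $\Omega$ with rectangles $q=I_r\times J$, where $d\le|J|\le2d$. The trace inequality from $H^1$ of a rectangle to $L^4$ of a transverse segment gives, after scaling,
$$\Big|\int U_d|u|^2\Big|\le C\big(d^{-1}\|u\|^2+d\,\|\nabla u\|^2\big).$$
Let $\omega=e^{-|x-x_0|}$ and test Eq. (4) with $\omega^2\bar\Psi_b$. Equation (8) and $|\Gamma\Psi_b|\le2$ give
$$\|\omega\nabla\Psi_b\|^2\le Cd^{-1}\|\omega\Psi_b\|^2+C.$$

Let $\vartheta_q(u)$ be the mean of $u$ over $q$, taken uniformly in $y$. In $x$ use the uniform measure in case (c), and $\rho_r$ in case (d). In both cases,
$$\|u\|_q^2\le Cd^2\big(|\vartheta_q(u)|^2+\|\nabla u\|_q^2\big). \tag{A2}$$
For small $d$ the gradient term can be absorbed. With $\omega_q=\max_q\omega$,
$$\|\omega\Psi_b\|^2\le C+Cd^2\sum_q\omega_q^2\,|\vartheta_q(\Psi_b)|^2.$$
Reciprocity and the optical theorem give $\sum_b|\vartheta_q(\Psi_b)|^2=4\operatorname{Im}\vartheta_q(G\vartheta_q)$, where $G$ now belongs to the slices.

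In case (c), $G$ exists for almost every $k^2$ and is the outgoing resolvent of the self-adjoint operator on the whole guide. By the spectral theorem, the integral of $\operatorname{Im}\vartheta_q(G\vartheta_q)$ over $k^2$ is at most $\pi/|q|\le Cd^{-2}$.

In case (d), apply Eq. (A1) to the offset $\zeta_r$, with $\kappa=d^{-3/2}/w_0$. The required invertibility holds almost surely. Indeed, after all offsets are shifted by $-i$, a null vector vanishes on every slice. It then obeys $\|\nabla u\|\le k\|u\|$, while Eq. (A2) gives $\|u\|\le Cd\|\nabla u\|$. So $u=0$ for small $d$.

Since $\sum_q\omega_q^2\le Cd^{-2}$, Eq. (18) follows in both cases.

## Appendix B: Decay of the Green function

It suffices to prove Eq. (14) for real unit vectors $e,e'$ in cells $j<j'$.

Append $(e,u)$ to $\Gamma u$ as a fictitious open channel, and call the new Green operator $G_e$. Equation (13) remains valid for it, and
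$$Ge=[1-i(e,Ge)]\,G_ee.$$
By the Cauchy–Schwarz inequality, it is enough to prove
$$\big\langle|(e',G_ee)|^{1/2}\big\rangle\le Ce^{-c(j'-j)}. \tag{B1}$$

Let $\Psi$ collect the $N+1$ waves incident from the left lead and from the fictitious channel. The last of them is $-2iG_ee$. Let $\mathbf r$ be the corresponding square block of $S$, measured in the Hilbert–Schmidt norm.

Call a cell *good* if $\|U^\perp\|_*\le M_0$ on it. Choose $M_0$ so that four given cells are all good with probability at least $1/2$. Condition on $U^\perp$, and let $\langle\cdot\rangle_p$ denote the average over $g_p,g_{p+1},\dots$. Statements about the other $g$'s hold for almost all their values.

### 1. Cutting at a good cell

Let $p>j$ be a good cell. Let $\Psi^0$ solve the same equations up to the right end of that cell, with $g_p$ replaced by a bounded constant $g^0$. Its continuation is arbitrary, provided that $\Psi^0$ does not depend on $g_p,g_{p+1},\dots$. Let $\mathbf r^0$ be its reflection block.

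Let $\varphi$ fall from one to zero strictly inside cell $p$. Equation (8) and reciprocity give
$$\Psi=\varphi\Psi^0-G_ef,\qquad f=K_\varphi\Psi^0+(g_p-g^0)\,w1_p\,\varphi\Psi^0,$$
$$(\mathbf r-\mathbf r^0)_{ab}=\frac1{2i}\big(f_b,\ \varphi\Psi_a^0-G_ef_a\big).$$
The second identity in Eq. (8), with a cutoff supported in cell $p$, shows that $\|K_\varphi\Psi^0\|\le C\|\Psi^0\|_p$. Thus $f$ is affine in $g_p$, with fixed coefficients of norm at most $C\|\Psi^0\|_p$. The conditional form of Eq. (13) and Hölder's inequality yield
$$\big\langle\|\mathbf r-\mathbf r^0\|^{1/4}\big\rangle_p\le C\|\Psi^0\|_p^{1/2},\qquad\big\langle|(e',\Psi)|^{1/2}\big\rangle_p\le C\|\Psi^0\|_p^{1/2}\quad(p<j'). \tag{B2}$$

### 2. A guide closed by a barrier

Let cells $p,\dots,p+3$ be good. Choose $K_0$ so that a good cell with $g\ge K_0$ contributes at least $\frac12\|\nabla u\|^2+\frac12w_0g\|u\|^2$ to $\mathcal A[u]$.

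For $K\ge K_0$ and $\gamma\in[K,K+1]^2$, set
$$(g_p,g_{p+1},g_{p+2},g_{p+3})=(\lambda,\gamma_1,\gamma_2,K_0),$$
and close the guide by a Dirichlet wall after cell $p+3$. Denote its waves and reflection matrix by $\Psi^\lambda$ and $\mathbf r^\lambda$, and put $\sigma=\|\Psi^{-i}\|_p$.

Appendix A2 applies to this guide: shift $g_1,\dots,g_{p+2}$ by $-i$ and use coercivity on the last cell. Let $\lambda,\lambda'$ be independent and distributed like $g_p$. We claim that, with constants independent of $K$,
$$\big\langle\|\mathbf r^\lambda-\mathbf r^{\lambda'}\|^{1/4}\big\rangle_{\lambda,\lambda'}\ge c\,\sigma^{1/2}, \tag{B3}$$
$$\big\langle\|\Psi^\lambda\|_{p+3}^{1/2}\big\rangle_\lambda\le CK^{-1/8}\sigma^{1/2}. \tag{B4}$$

*Proof of (B3).* By Eq. (7), $\mathbf r^\lambda$ is unitary for real $\lambda$ and contractive for $\operatorname{Im}\lambda<0$. Moreover, some unit vector $z$ obeys $|\mathbf r^{-i}z|^2\le1-c\sigma^2$.

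Assume $\sigma>0$, fix $\lambda'$, and put $h(\lambda)=1-(\mathbf r^{\lambda'}z)^\dagger\mathbf r^\lambda z$. This function has positive real part in the lower half-plane, and $|h(-i)|\ge c\sigma^2$. So $\operatorname{Re}h^{-1/2}$ is a positive harmonic function that is at least $|h|^{-1/2}/\sqrt2$. The Poisson integral gives
$$\int\frac{|h(\lambda)|^{-1/2}}{\pi(1+\lambda^2)}\,d\lambda\le\frac C\sigma.$$
The Gaussian density is at most a multiple of the Cauchy density, and $|h|\le\|\mathbf r^\lambda-\mathbf r^{\lambda'}\|$. Jensen's inequality now gives Eq. (B3).

*Proof of (B4).* The wave $\Psi^\lambda$ equals $\Psi^{-i}$ minus $(\lambda+i)$ times the Green operator of the closed guide applied to $w1_p\Psi^{-i}$. Equation (13) therefore gives
$$\big\langle|(h,\Psi^\lambda)|^s\big\rangle_\lambda\le C_s\big(\|h\|\sigma\big)^s,\qquad0<s<1, \tag{B5}$$
for every fixed $h$ supported in cell $p$.

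Next let $h$ be supported in cell $p+1$. Solve the equation with source $h$ on the four cells, with Dirichlet ends and values $(K,\gamma_1,\gamma_2,K_0)$. By coercivity, the solution $v$ obeys $\|\nabla v\|+K\|v\|_p\le C\|h\|$. Testing the equation for $\Psi^\lambda$ with $(1-\varphi)v$ gives
$$(h,\Psi^\lambda)=\big(K_\varphi v+(K-\lambda)\,w1_p(1-\varphi)v,\ \Psi^\lambda\big).$$
The function on the right is supported in cell $p$ and is affine in $\lambda$, with coefficients of norm at most $C\|h\|$. So Eq. (B5) also holds for such $h$.

Finally, consider solutions $u$ of the homogeneous equation on cells $p+1,\dots,p+3$ that vanish at the wall. Equation (8), with a cutoff rising in cell $q\in\{p+1,p+2\}$, gives
$$\|u\|_{H^1(\text{cell }q+1)}\le C\|u\|_q,\qquad\|u\|_{p+2}\le CK^{-1/2}\|u\|_{p+1}.$$
The $l$th singular value of the embedding $H^1\to L^2$ on a cell is $O(l^{-1/2})$. Hence the maps $u|_{p+1}\mapsto u|_{p+2}$ and $u|_{p+2}\mapsto u|_{p+3}$ have Schatten 4-norms at most $CK^{-1/4}$ and $C$.

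Their product $\mathcal T$ is independent of $\lambda$ and has Hilbert–Schmidt norm at most $CK^{-1/4}$. Now $\|\mathcal Tu\|^{1/2}$ is a constant times the average of $|(h,u)|^{1/2}$, where $h$ is the transpose of $\mathcal T$ applied to complex white noise. This $h$ has mean square norm $\|\mathcal T\|_{\rm HS}^2$. Applying Eq. (B5) to it proves Eq. (B4).

### 3. Contraction of the conditional variance

By Schoenberg's theorem [16], there is a map $\Phi$ into a Hilbert space with $\|\Phi(\mathbf r)-\Phi(\mathbf r')\|^2=\|\mathbf r-\mathbf r'\|^{1/4}$. Define
$$\mathcal M_p=\langle\Phi(\mathbf r)\rangle_p,\qquad v_p=\big\langle\|\Phi(\mathbf r)-\mathcal M_p\|^2\big\rangle_p.$$
Then $\mathcal M_p$ is a martingale, $v_p$ is a bounded supermartingale, and
$$v_p-\langle v_{p+3}\rangle_p=\big\langle\|\mathcal M_{p+3}-\mathcal M_p\|^2\big\rangle_p.$$

Consider a block of four good cells starting at $p>j$. Let $\sigma_*$ be the essential infimum of $\sigma$ over $\gamma$. Equation (B2), with the reference $\Psi^{-i}$, gives $v_p\le C\sigma_*^{1/2}$.

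Now restrict to the event $(g_{p+1},g_{p+2})=\gamma\in[K,K+1]^2$, and write $\lambda=g_p$. Equation (B2) in cell $p+3$, with the reference $\Psi^\lambda$, gives
$$\|\mathcal M_{p+3}-\Phi(\mathbf r^\lambda)\|^2\le C\|\Psi^\lambda\|_{p+3}^{1/2}.$$
By Eq. (B3), the variance of $\Phi(\mathbf r^\lambda)$ is at least $c\sigma^{1/2}$. Together with Eq. (B4), this yields
$$\big\langle\|\mathcal M_{p+3}-\mathcal M_p\|^2\big\rangle_\lambda\ge\big(c-CK^{-1/8}\big)\sigma^{1/2}.$$
Fix $K$ so that the bracket is positive. The barrier event then has a fixed positive probability, so $v_p-\langle v_{p+3}\rangle_p\ge c\sigma_*^{1/2}$. Consequently,
$$\langle v_{p+3}\rangle_p\le(1-c)\,v_p,\qquad\sigma_*^{1/2}\le Cv_p.$$

Partition the cells strictly between $j$ and $j'$ into blocks of four, and let $\mathcal N$ of the blocks be good. Apply the contraction to all but the last good block, and the second bound in Eq. (B2) to the last. This gives $\langle|(e',G_ee)|^{1/2}\rangle\le C(1-c)^{\mathcal N}$, conditionally on $U^\perp$. For $\mathcal N=0$ the bound follows from Eq. (13).

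The blocks are good independently, each with probability at least $1/2$. Averaging over $U^\perp$ proves Eq. (B1).

## Appendix C: Gaussian coupling of the slices

We construct independent Gaussians $Y_r$ with covariance $\mathcal C$ such that, with probability at least $1-C/n$,
$$\max_{l\le n}\Big\|\sum_{r\le l}(\xi_r-Y_r)\Big\|\le C\Lambda^3. \tag{C1}$$
Set $B(ld)=\sqrt d\sum_{r\le l}Y_r$ and fill in independent Brownian bridges. The bound
$$\Pr\Big\{\sup_{x\le h}\|B(x)\|>t\Big\}\le2e^{-t^2/(2h\operatorname{Tr}\mathcal C)}$$
then yields both parts of Eq. (12).

We use two dimension-free inequalities in Hilbert space [17], valid for $p\ge2$. A sum of independent centered vectors bounded by $b$, with total variance $s^2$, has $L^p$ norm at most $C(s\sqrt p+bp)$. A continuous martingale $X$ starting at zero obeys $\|X_t\|_p\le C\sqrt p\,\|[X]_t^{1/2}\|_p$.

Normalize $\|T\|_{\rm HS}=1$. Project on finitely many eigenvectors of $TT^\dagger$, leaving a remainder of Hilbert–Schmidt norm at most $1/n$. The omitted components can be sampled afterwards from their conditional laws, and they contribute $O(\sqrt\Lambda)$. So we may work in finite dimension, with $\Theta=TT^{\mathsf T}>0$.

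### 1. Covariance estimate

The Bures distance $\mathsf b(Q,Q')$ is the minimum of $\|A-A'\|_{\rm HS}$ over factorizations $Q=AA^{\mathsf T}$, $Q'=A'A'^{\mathsf T}$. It is a metric [18]. Any given factor $A$, padded with zero columns, can be matched optimally. Clearly $\mathsf b(Q,Q+\Theta)\le1$.

For $R>0$ with eigenvalues $R_i$, define a Hilbert norm in its eigenbasis by $\|E\|_R^2=\sum_{i,l}E_{il}^2/(R_i+R_l)$. Then
$$\mathsf b(R,R+E)\le\sqrt2\,\|E\|_R.$$
To see this, put $R_s=R+sE$, solve $H_sR_s+R_sH_s=E$, and transport a factor of $R$ by $\dot A=H_sA$. Then $AA^{\mathsf T}=R_s$, and the speed is $\|E\|_{R_s}/\sqrt2$. Since $R_s\ge(1-s)R$, the speed is at most $\|E\|_R/\sqrt{2(1-s)}$. Integrate over $0<s<1$.

Let $\hat Q=\sum_ix_ix_i^{\mathsf T}$, with independent $x_i=TZ_i$ and $\|Z_i\|\le2$. Put $Q=\langle\hat Q\rangle$ and $R=Q+\Theta$. Each summand satisfies $\|xx^{\mathsf T}\|_R^2\le|x|^2\,x^{\mathsf T}\Theta^{-1}x\le16$. It also satisfies
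$$\|xx^{\mathsf T}\|_R^2=\int_0^\infty(x^{\mathsf T}e^{-sR}x)^2\,ds\le4\int_0^\infty|T^{\mathsf T}e^{-sR}x|^2\,ds.$$
Because $Q\le R$, the total variance is at most $4\int_0^\infty\operatorname{Tr}(T^{\mathsf T}Re^{-2sR}T)\,ds=2$. Therefore
$$\|\mathsf b(\hat Q,Q)\|_p\le2+\sqrt2\,\big\|\,\|\hat Q-Q\|_R\big\|_p\le Cp. \tag{C2}$$

### 2. Dyadic construction

Start from a list of $n'=2^J\in[n^2,2n^2)$ independent copies of $\xi$. Split each list of length $2l$ recursively: pair its entries, and use an independent fair sign to send one entry of each pair to each half. The final list is again independent and identically distributed.

For a dyadic block $I$ of length $2l$, the difference between the sums over its halves is $D_I=\sum_{i\le l}\epsilon_ia_i$. The pair differences $a_i$ are independent and have covariance $2\mathcal C$.

Realize $\epsilon_i$ as the exit value from $[-1,1]$ of a new Brownian motion, with exit time $\tau_i$. Recall that $\langle\tau_i\rangle=1$ and $\Pr\{\tau_i>t\}\le Ce^{-t}$. Then $D_I=\int_0^\infty A_t\,d\mathbf b_t$, where $\mathbf b$ collects these Brownian motions and $A_t$ has columns $1_{\tau_i>t}\,a_i$.

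Put $Q_t=\langle A_tA_t^{\mathsf T}\rangle=2l\,\mathcal C\Pr\{\tau_i>t\}$. After adding auxiliary Brownian components, choose a predictable $A'_t$ with
$$A'_tA_t'^{\mathsf T}=Q_t,\qquad\|A'_t-A_t\|_{\rm HS}=\mathsf b(A_tA_t^{\mathsf T},Q_t).$$
The integral $D'_I=\int_0^\infty A'_t\,d\mathbf b_t$ has deterministic quadratic variation. Conditionally on the initial list and all earlier blocks, it is therefore Gaussian with covariance $2l\,\mathcal C$. Hence the $D'_I$ are independent.

Take both $p$ and $t_*$ equal to a large multiple of $\Lambda$. Except with probability $Cn^{-4}$, all $\tau_i$ are below $t_*$, and the part of $D'_I$ beyond $t_*$ has norm at most one. By Eq. (C2), the part of $D_I-D'_I$ up to $t_*$ has $L^p$ norm at most $C\sqrt p\,\sqrt{t_*}\,p$. Markov's inequality and a union bound give $\|D_I-D'_I\|\le C\Lambda^2$ for all blocks, except with probability $C/n$.

The Haar expansion reads
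$$\sum_{r\le l}\xi_r=\frac l{n'}\sum_{r\le n'}\xi_r+\sum_Ic_I(l)\,D_I.$$
Here $0\le c_I(l)\le1/2$, and at most one block on each level contributes. Define the $Y_r$ by the same formula, using the $D'_I$ and an independent Gaussian total with covariance $n'\mathcal C$. They are independent with covariance $\mathcal C$.

For $l\le n$, the two terms containing the totals are $O(\Lambda)$, except with probability $C/n$. Summing the errors over the $O(\Lambda)$ levels proves Eq. (C1).
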